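\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FP}{\mathrm{f.p.}\!}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\sc Tidal Love numbers of small braneworld\\[4pt] black holes from five dimensions}

\vspace{35pt}
{\sc\large Abstract}
\end{center}

We derive the static Tidal Love Numbers of a black hole on a Randall-Sundrum brane from the five-dimensional Einstein equations, when its horizon is small compared with the Anti-de Sitter radius $L$. Earlier computations used the effective equations on the brane, closed by an ansatz for the bulk Weyl tensor. We find that the leading response is carried by the Kaluza-Klein field around the hole. For every multipole $l\geq2$ and both parities it equals $M^2L^{2l-1}$ times an explicit constant, which we prove to be non-zero with sign $(-1)^{l-1}$. In particular the electric quadrupolar Love number is negative, and the magnetic one is $13/63$ of it. We also show that the brane equations alone allow any value of the electric Love numbers, and that the regularity assumption behind the value $2Mq^2/3$ for the Tidal black hole is false.

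\tableofcontents

\section{Introduction}
\label{Intro}

A compact object in the field of a companion acquires multipole moments, whose size is measured by its Tidal Love Numbers (TLNs). They can be probed with gravitational waves, since the electric quadrupolar TLN shifts the phase of an inspiral signal \cite{Flanagan}. The static TLNs of the Schwarzschild black hole all vanish \cite{Poisson,Damour}, so a non-zero value for a black hole would point to new physics (see \cite{Review} for a review). Extra dimensions are a natural candidate, because this cancellation generally fails above four dimensions \cite{Kol,Hui}.

Let us recall what is known for the Randall-Sundrum model \cite{Randall}, in which we live on a brane in $AdS_5$. Its TLNs were first studied by Chakravarti, Chakraborty, Bose and SenGupta \cite{Bose}. The work closest to ours is that of Tan \cite{Tan}, who found generically non-vanishing electric quadrupolar TLNs for five families of black holes and wormholes. For the Tidal black hole \cite{Dadhich} of mass $M$ and tidal charge $q$ he obtained $\lambda=2Mq^2/3$. This value, on which the analysis of the other families is anchored, rests on the assumption that a certain asymptotic series is regular at the horizon. More recently, Biswas \cite{Biswas} has studied the magnetic quadrupolar TLN of a braneworld wormhole, and Mondal, Jana and Kar \cite{Mondal} have computed the scalar and axial TLNs of the massless Tidal black hole.

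All these computations are four-dimensional. The effective equations on the brane \cite{Shiromizu} contain a projection $E_{\mu\nu}$ of the bulk Weyl tensor which they do not determine, and one proceeds by modelling it as a fluid. Different models give different answers, as a comparison of \cite{Bose} and \cite{Tan} shows. Higher-dimensional equations have been used for flat extra dimensions, where processes that excite no Kaluza-Klein (KK) modes reproduce general relativity \cite{Cardoso}. To our knowledge, no TLN of a black hole localized on a Randall-Sundrum brane has been derived from the bulk equations.

In this paper we give such a derivation for black holes whose horizon radius $r_h$ is much smaller than the AdS radius $L$. These solutions have been constructed numerically \cite{Kudoh,Figueras} and are close to the five-dimensional Schwarzschild metric. We treat the hole as a point mass on the brane, as was done for black holes on a circle in \cite{Chu}. Its KK field extends over a distance $L\gg r_h$, and the deformation of this field dominates the tidal response. We set the four-dimensional Newton constant to one, so that $G_5=L$.

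Our main results are the following.
\begin{enumerate}
\item[(i)] At leading order in $M/L$, the electric and magnetic TLNs are, for all $l\geq2$,
\be
\label{main}
\lambda^{E}_l=C^{E}_l\,\mu_l\,M^2L^{2l-1},\qquad
\lambda^{B}_l=C^{B}_l\,\mu_l\,M^2L^{2l-1},
\ee
where, with f.p.\ denoting the finite part at $x=0$,
\begin{align}
C^E_l&=\frac{l!\,(14l^3+16l^2+7l-1)}{3\cdot2^{l-1}(l^2-1)(4l^2-1)},\qquad
C^B_l=\frac{(l-1)!\,(l-1)(5l+3)}{3\cdot2^{l-2}(4l^2-1)},\label{Cl}\\
\mu_l&=\frac{2}{\pi^2}\,\FP\int_0^\infty\frac{dx}{x^{2l}\left[J_1^2(x)+Y_1^2(x)\right]}.\label{mul}
\end{align}
\item[(ii)] None of them vanishes, and their sign is $(-1)^{l-1}$. For the quadrupole, $C^E_2=7/5$, $C^B_2=13/45$ and $\mu_2<-0.89$.
\item[(iii)] The brane equations and regularity leave the electric TLNs of every geometry in \cite{Tan} arbitrary. Within the model of \cite{Tan}, the series assumed to be regular is singular at the horizon.
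\end{enumerate}
Result (i) uses no ansatz for $E_{\mu\nu}$. It relies on the standard point-particle description of a small body \cite{Goldberger}, whose errors we estimate by power counting. It does not extend to black holes with $r_h\gtrsim L$.

Sections~\ref{OnTLN} and \ref{OnRS} define the TLNs and reduce them to the self-energy of a massive spin-two field. Section~\ref{OnPert} solves the perturbation equations for this field, and Section~\ref{OnSmall} sums over the KK spectrum. We turn to the effective brane equations in Section~\ref{OnTBH} and conclude in Section~\ref{Concl}. The Appendices contain the proof of the sign and an independent check of the quadrupolar coefficients.

\section{On Tidal Love Numbers}
\label{OnTLN}

We describe the tidal environment by a stationary vacuum metric
\be
\label{stat}
g_{\mu\nu}dx^\mu dx^\nu=-e^{2U}\left(dt+A_idx^i\right)^2+e^{-2U}\gamma_{ij}dx^idx^j .
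\ee
The body sits at $x^i=0$, where $U=\partial_iU=0$ and $\gamma_{ij}=\delta_{ij}$, so that its worldline is a geodesic with proper time $t$. At first order in the tidal field $\gamma_{ij}$ is flat, $U=U_1$ is harmonic, and $\nabla\times A=2\nabla V$ with $V$ harmonic. We expand
\be
\label{moments}
U_1=\sum_{l\geq2}\frac{1}{l!}\,\cE_Ix^I,\qquad V=\sum_{l\geq2}\frac{1}{l!}\,\cB_Ix^I ,
\ee
where $I=i_1\ldots i_l$ and the moments are symmetric and tracefree. The tensors $\cE_{ij}$ and $\cB_{ij}$ are the electric and magnetic parts of the Weyl tensor on the worldline.

We define the TLNs as the coefficients of the local terms in the Lagrangian of the body \cite{Goldberger,Kol,Bini},
\be
\label{def}
\mathcal{L}=-M+\sum_{l\geq2}\frac{1}{2\,l!}\left(\lambda^E_l\,\cE_I\cE^I+\lambda^B_l\,\cB_I\cB^I\right)+\ldots
\ee
The electric term induces the mass moment $Q_I=-\lambda^E_l\cE_I$. Hence $\lambda_2^E$ is normalized in the same way as the quantity $\lambda$ of \cite{Flanagan,Tan}.

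One can also try to read $\lambda$ from the $1/r^3$ term of $g_{tt}$. That term mixes the induced moment with the long-range distortion of the applied field, in a way that depends on coordinates \cite{Gralla}. The problem is serious on a brane, since the gapless KK spectrum adds power-law tails of its own. The definition \eqref{def} is coordinate independent, and we shall see in Section~\ref{Sum} that the local terms separate from these tails without ambiguity.

\section{On Randall-Sundrum theory with a Ricci-flat brane}
\label{OnRS}

The bulk obeys $R_{AB}=-4g_{AB}/L^2$, with a $\mathbb{Z}_2$-symmetric brane of critical tension at $y=0$. For any Ricci-flat $g_{\mu\nu}$, the metric
\be
\label{bulk}
ds^2=dy^2+a^2(y)\,g_{\mu\nu}dx^\mu dx^\nu,\qquad a=e^{-|y|/L},
\ee
solves the bulk and junction equations exactly \cite{Chamblin}. We take $g_{\mu\nu}$ to be the tidal field \eqref{stat}, and add a conserved source $T_{\mu\nu}$ on the brane. Its linearized field was found by Garriga and Tanaka \cite{Garriga} for flat $g_{\mu\nu}$. We repeat their argument to show that it needs only $R_{\mu\nu}=0$.

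For $y>0$ let $g_{\mu\nu}\to g_{\mu\nu}+h_{\mu\nu}$, with
\be
\label{hsplit}
h_{\mu\nu}=\bar h_{\mu\nu}-\frac{2}{L}\,\xi\,g_{\mu\nu}-\frac{L}{a^2}\,\nabla_\mu\nabla_\nu\xi .
\ee
Here $\bar h_{\mu\nu}$ is transverse and traceless. The terms in $\xi(x)$ are a bulk diffeomorphism that accounts for the bending of the brane. The bulk equations reduce to \cite{Gregory}
\be
\label{bulkeq}
\partial_y^2\bar h-\frac4L\,\partial_y\bar h-\frac{1}{a^2}\Delta\bar h=0,\qquad
(\Delta h)_{\mu\nu}\equiv-\Box h_{\mu\nu}-2R_{\mu\alpha\nu\beta}h^{\alpha\beta}.
\ee
The junction condition $\partial_yh_{\mu\nu}=-8\pi L\,(T_{\mu\nu}-\frac13g_{\mu\nu}T)$ at $y=0$ becomes
\be
\partial_y\bar h_{\mu\nu}=-8\pi L\,\Sigma_{\mu\nu},\qquad
\Sigma_{\mu\nu}=T_{\mu\nu}-\frac13g_{\mu\nu}T-\frac{1}{4\pi L}\nabla_\mu\nabla_\nu\xi .
\ee
The choice $\Box\xi=-4\pi LT/3$ makes $\Sigma_{\mu\nu}$ traceless and, because $R_{\mu\nu}=0$, also transverse.

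Writing $\Delta=p^2$, the solution of \eqref{bulkeq} that decays into the bulk is proportional to $a^{-2}K_2(pL/a)$. On the brane it gives
\be
\bar h=16\pi\,\frac{LK_2(pL)}{2pK_1(pL)}\,\Sigma
=16\pi\left[\frac{1}{p^2}+\frac{LK_0(pL)}{2pK_1(pL)}\right]\Sigma .
\ee
The second term has the spectral representation \cite{Grosswald}
\be
\label{spectral}
\frac{K_0(x)}{2xK_1(x)}=\int_0^\infty\frac{\varrho(t)\,dt}{x^2+t^2},\qquad
\varrho(t)=\frac{2}{\pi^2\,t\left[J_1^2(t)+Y_1^2(t)\right]} .
\ee
On a Ricci-flat background $\Delta\nabla_\mu\nabla_\nu\xi=-\nabla_\mu\nabla_\nu\Box\xi$, so every $\nabla\nabla\xi$ term is pure gauge on the brane. The term $-2\xi g_{\mu\nu}/L$ of \eqref{hsplit} changes the factor $\frac13$ to $\frac12$ for the massless mode. Up to gauge, the induced perturbation is therefore
\be
\label{prop}
\frac{h_{\mu\nu}}{16\pi}=\frac{1}{\Delta}\Big(T_{\mu\nu}-\frac12g_{\mu\nu}T\Big)
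+\int_0^\infty dm\,\frac{L\varrho(mL)}{\Delta+m^2}\Big(T_{\mu\nu}-\frac13g_{\mu\nu}T\Big).
\ee
We have $\varrho(x)\simeq x/2$ for small $x$ and $\varrho\to1/\pi$ for large $x$. For flat $g_{\mu\nu}$ these limits give the familiar potentials $-(M/r)(1+2L^2/3r^2)$ at $r\gg L$ and $-4ML/3\pi r^2$ at $r\ll L$. The latter fixes $r_h^2=8ML/3\pi$.

We now take $T^{\mu\nu}=Mu^\mu u^\nu\delta$, where $u^\mu$ is the unit vector along $\partial_t$ and $\delta$ is the invariant delta function of the worldline. At order $M$ the on-shell action is that of a test particle, and contains no tidal terms. At order $M^2$ it is $\frac14\int\!\sqrt{-g}\,T^{\mu\nu}h_{\mu\nu}$. The massless part of \eqref{prop} gives the point-particle self-energy of general relativity, which is independent of $L$ and belongs to the long-distance theory. The KK part gives
\be
\label{LKK}
\mathcal{L}_{KK}=4\pi M^2\int_0^\infty dm\,L\varrho(mL)\,F(m),\qquad
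F(m)=\psi(0)-\frac13\,\phi(0),
\ee
where $\psi=u^\mu u^\nu\Psi_{\mu\nu}$, and $\phi$ and $\Psi_{\mu\nu}$ are the stationary solutions of
\be
\label{fields}
(-\Box+m^2)\,\phi=\delta,\qquad (\Delta+m^2)\,\Psi_{\mu\nu}=u_\mu u_\nu\,\delta .
\ee
The divergent flat-space part of \eqref{LKK} renormalizes $M$. We need the part of $F(m)$ that is quadratic in the tidal field, and this turns out to be finite.

\section{On the perturbation equations}
\label{OnPert}

Large-mass expansions of the self-field of a static scalar charge have been studied before, for example in \cite{Popov}. Here we need a spin-two field and every multipole, and we use second-order perturbation theory directly.

\subsection{Some preliminaries}

Rotational invariance excludes terms in $F$ that are linear in the moments. Together with parity, it also excludes products of different multipoles and of $\cE_I$ with $\cB_I$. We can thus switch on a single harmonic polynomial $Y$ of degree $l$, normalized so that its angular average is $\langle Y^2\rangle=r^{2l}$. The electric case is $U_1=Y$, $V=0$, and the magnetic case is $U_1=0$, $V=Y$. This normalization corresponds to
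\be
\label{norm}
\cE_I\cE^I=l!\,(2l+1)!!\qquad\text{or}\qquad\cB_I\cB^I=l!\,(2l+1)!! .
\ee
Applying the Laplacian repeatedly to $Y^2$, we obtain
\be
\label{avg}
\begin{gathered}
\langle|\nabla Y|^2\rangle=l(2l+1)\,r^{2l-2},\qquad
\langle|x\times\nabla Y|^2\rangle=l(l+1)\,r^{2l},\\
\langle\partial_i\partial_jY\,\partial_i\partial_jY\rangle=l(l-1)(4l^2-1)\,r^{2l-4}.
\end{gathered}
\ee

The background is needed to second order. With $U=U_1+U_2$, the stationary vacuum equations \cite{Stephani} give
\be
\label{second}
\nabla^2U_2=-2|\nabla V|^2,\qquad R[\gamma]=2|\nabla U_1|^2+2|\nabla V|^2 .
\ee
The second-order fields enter $F$ linearly, so only their spherical averages matter. By a change of radial coordinate we can bring the average of $\gamma_{ij}$ to the form $(1+2w)\delta_{ij}$, for which $R[\gamma]=-4\nabla^2w$. Since $w$ and $U_2$ vanish at the origin, \eqref{avg} and \eqref{second} yield
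\be
\label{w}
w=-\frac14r^{2l},\qquad \langle U_1^2-U_2\rangle=r^{2l},
\ee
in both the electric and the magnetic case.

The unperturbed solution is $\phi_0=e^{-mr}/4\pi r$, with $\Psi_{\mu\nu}=\phi_0u_\mu u_\nu$. Let $\cG=(-\nabla^2+m^2)^{-1}$ in flat space. If $Z$ is a homogeneous harmonic polynomial of degree $k$, direct differentiation shows that
\be
\label{green}
\cG\,(Z\phi_0)=\frac{r\,Z\phi_0}{2m(k+1)} .
\ee
All our integrals then reduce to $\int d^3x\,\phi_0^2r^k=k!/[4\pi(2m)^{k+1}]$. We express them in terms of
\be
\label{N}
\cN=\int\phi_0^2\,r^{2l-2}=\frac{(2l-2)!}{4\pi(2m)^{2l-1}},
\ee
as
\be
\label{ints}
\int\phi_0^2r^{2l-3}=\frac{m\,\cN}{l-1},\qquad
\int\phi_0^2r^{2l}=\frac{l(2l-1)\cN}{2m^2},\qquad
\int\phi_0^2r^{2l+1}=\frac{l(4l^2-1)\cN}{4m^3}.
\ee

\subsection{The scalar equation}

In the metric \eqref{stat}, the first equation of \eqref{fields} reads
\be
-\partial_i\left(\sqrt\gamma\,\gamma^{ij}\partial_j\phi\right)+m^2\sqrt\gamma\,e^{-2U}\phi=\delta^3(x).
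\ee
The second-order change in $\phi(0)$ is
\be
\label{dphi}
\delta\phi=-\int\Big[w|\nabla\phi_0|^2+m^2\left(3w+2U_1^2-2U_2\right)\phi_0^2\Big]
+4m^4\int U_1\phi_0\,\cG\,(U_1\phi_0).
\ee
Away from the origin $|\nabla\phi_0|^2=\frac12\nabla^2\phi_0^2-m^2\phi_0^2$. We integrate by parts, with no boundary term since $l\geq2$, and use \eqref{w}. The first term of \eqref{dphi} becomes
\be
\int\phi_0^2\left[\frac{l(2l+1)}{4}\,r^{2l-2}-\frac32m^2r^{2l}\right]=-l(l-1)\,\cN .
\ee
The second term is present only in the electric case, where \eqref{green} and \eqref{ints} give $l(4l^2-1)\cN/[2(l+1)]$. Hence
\be
\label{scalar}
\delta\phi^E=\frac{l(2l^2+1)}{2(l+1)}\,\cN,\qquad \delta\phi^B=-l(l-1)\,\cN .
\ee

\subsection{The tensor equation}

Let $\Theta_{\mu\nu}=u_\mu u_\nu$, and let a dot denote contraction on both indices, so that $\Theta\cdot\Theta=1$. We write $\Psi=\psi\,\Theta+X$ with $\Theta\cdot X=0$. Then
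\be
\label{Dsplit}
\Delta(\psi\Theta)=-(\Box\psi)\,\Theta-2\nabla^\alpha\psi\,\nabla_\alpha\Theta+\psi\,\Delta\Theta .
\ee
The derivative of $u$ splits into acceleration and vorticity, $\nabla_\mu u_\nu=-u_\mu\nabla_\nu U+\omega_{\mu\nu}$, with $\omega_{ij}=-\epsilon_{ijk}\partial_kV$ at first order.

Consider first the component of \eqref{Dsplit} along $\Theta$. We have $\Theta\cdot\nabla_\alpha\Theta=0$, and the curvature term drops out by the antisymmetry of the Riemann tensor. To second order this leaves the potential
\be
\Theta\cdot\Delta\Theta=\nabla_\alpha\Theta\cdot\nabla^\alpha\Theta
=-2\nabla_\mu u_\nu\nabla^\mu u^\nu=2|\nabla U_1|^2-4|\nabla V|^2 .
\ee
The component orthogonal to $\Theta$, which we call $\cS$, is needed only at first order. At this order $\Box u_\mu=0$, because $\nabla V$ is curl-free, and $R_{i0j0}=\partial_i\partial_jU_1$. Thus
\be
\label{S}
\cS_{\mu\nu}=-2\phi_0\,\partial_\mu\partial_\nu U_1-2\left(u_\mu v_\nu+v_\mu u_\nu\right),
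\qquad v=\nabla\phi_0\times\nabla V ,
\ee
where $v$ is a spatial vector. The orthogonal part of \eqref{fields} gives $X=-\cG\cS$. Since $\Delta$ is symmetric, the feedback of $X$ on $\psi(0)$ is $-\int\cS\cdot X$. The second-order change in $\psi(0)$ therefore obeys
\be
\label{dpsi}
\delta\psi-\delta\phi=-\int\left(2|\nabla U_1|^2-4|\nabla V|^2\right)\phi_0^2+\int\cS\cdot\cG\cS .
\ee

In the electric case $\partial_i\partial_jY$ is harmonic of degree $l-2$, so that
\be
\int\cS\cdot\cG\cS=\frac{4}{2m(l-1)}\int r\phi_0^2\,\partial_i\partial_jY\partial_i\partial_jY
=\frac{2l(4l^2-1)}{l-1}\,\cN .
\ee
The first term of \eqref{dpsi} is $-2l(2l+1)\cN$, and we obtain
\be
\label{tensorE}
\delta\psi^E-\delta\phi^E=\frac{2l^2(2l+1)}{l-1}\,\cN .
\ee

In the magnetic case $\cS\cdot\cG\cS=-8\,v\cdot\cG v$, the sign coming from $u^\mu u_\mu=-1$. We have $v=(\phi_0'/r)\,x\times\nabla Y=\nabla\times(\phi_0\nabla Y)$. As $\cG$ commutes with the curl, \eqref{green} gives $\cG v=-\phi_0\,x\times\nabla Y/2l$. Hence
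\be
\int\cS\cdot\cG\cS=2(l+1)\int(\phi_0^2)'\,r^{2l-1}=-2(l+1)(2l+1)\,\cN .
\ee
The first term of \eqref{dpsi} is now $4l(2l+1)\cN$, so that
\be
\label{tensorB}
\delta\psi^B-\delta\phi^B=2(l-1)(2l+1)\,\cN .
\ee

Finally, $\delta F=\frac23\delta\phi+(\delta\psi-\delta\phi)$. Combining \eqref{scalar}, \eqref{tensorE} and \eqref{tensorB}, we find
\be
\delta F^E=\frac{l(14l^3+16l^2+7l-1)}{3(l^2-1)}\,\cN,\qquad
\delta F^B=\frac23(l-1)(5l+3)\,\cN .
\ee
We restore the moments with \eqref{norm} and \eqref{N}, using $(2l-2)!/(2l+1)!!=2^{l-1}(l-1)!/(4l^2-1)$. The result is
\be
\label{F}
4\pi\,\delta F(m)=\sum_{l\geq2}\frac{C^E_l\,\cE_I\cE^I+C^B_l\,\cB_I\cB^I}{2\,l!\;m^{2l-1}},
\ee
with the coefficients \eqref{Cl}. Appendix~\ref{AppB} recovers the $l=2$ term from the four-dimensional heat kernel, without using \eqref{second} or \eqref{S}.

\section{On the small black hole}
\label{OnSmall}

\subsection{The sum over Kaluza-Klein modes}
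\label{Sum}

The expansion \eqref{F} applies to modes whose range $1/m$ is short compared with the distance $b$ to the source of the tidal field. We therefore choose a scale $\Lambda$ with $1/b\ll\Lambda\ll1/L$, integrate out the modes with $m>\Lambda$, and keep the others as long-range fields. By \eqref{LKK} and \eqref{F}, the heavy modes contribute to the coefficients in \eqref{def} the amount
\be
\label{heavy}
C^{E,B}_l\,M^2L^{2l-1}\int_{\Lambda L}^\infty\varrho(x)\,x^{1-2l}\,dx .
\ee
The integral converges at infinity for all $l\geq2$.

The series for the Bessel functions show that, near $x=0$,
\be
\label{small}
\varrho(x)=\sum_{n\geq1}x^{2n-1}\times(\text{a polynomial in }\log x).
\ee
The integrand of \eqref{heavy} thus contains only even powers of $x$, and never $1/x$. It follows that
\be
\label{split}
L^{2l-1}\!\int_{\Lambda L}^\infty\!\varrho\,x^{1-2l}dx
=\mu_l\,L^{2l-1}+\sum_{n\geq1}L^{2n}\Lambda^{2n+1-2l}\times(\text{a polynomial in }\log\Lambda L).
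\ee
The constant $\mu_l$ defined by this equation is the finite part \eqref{mul}. Equivalently, it is the analytic continuation of $\int_0^\infty\varrho\,x^{-s}dx$ from $1<s<2$ to $s=2l-1$.

The two parts of \eqref{split} have different meanings. By \eqref{small}, the modes with $m<\Lambda$ couple with a weight $L\varrho(mL)$ that contains only even powers of $L$, times logarithms. Their contribution to \eqref{LKK} is non-local and depends on the distant environment. It cancels the $\Lambda$ dependence of the sum in \eqref{split}, but it cannot produce an odd power of $L$. The term $\mu_lL^{2l-1}$ is therefore local, and is independent both of $\Lambda$ and of the environment. It is the TLN at order $M^2$, and this establishes \eqref{main}.

We prove in Appendix~\ref{AppA} that
\be
\label{sign}
(-1)^{l-1}\mu_l>0\qquad\text{for all }l\geq2 .
\ee
As $C^E_l$ and $C^B_l$ are positive, no TLN vanishes. The first two multipoles are
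\be
\label{l23}
\begin{aligned}
\lambda^E_2&=\frac75\,\mu_2M^2L^3, &\qquad \lambda^B_2&=\frac{13}{45}\,\mu_2M^2L^3,\\
\lambda^E_3&=\frac{271}{280}\,\mu_3M^2L^5, &\qquad \lambda^B_3&=\frac{12}{35}\,\mu_3M^2L^5 .
\end{aligned}
\ee
For the quadrupole a single subtraction suffices, and
\be
\mu_2=\int_0^\infty\left(\varrho(x)-\frac x2\right)\frac{dx}{x^3}<-0.89 ,
\ee
where the bound is also derived in Appendix~\ref{AppA}.\footnote{A rough evaluation by hand gives $\mu_2\approx-1.1$. We make no use of this estimate.} The negative sign does not conflict with the positivity of $\varrho$, because the subtracted term $x/2$ is the long-range tail.

\subsection{Corrections to the point-particle approximation}
\label{Errors}

We estimate the neglected terms by the usual power counting \cite{Goldberger,Chu}. The integrals above are dominated by distances of order $L$ from the hole. There the gravitational field has strength $G_5M/L^2=M/L$, so bulk nonlinearities correct \eqref{main} at this relative order.

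The structure of the horizon enters through further operators on the worldline. The junction condition fixes the extrinsic curvature and the bulk equations fix the Ricci tensor, so these operators are built from the bulk Weyl tensor. The leading linear one, $E_{\mu\nu}u^\mu u^\nu$, has a coefficient of order at most $Mr_h^2$. It vanishes on the background \eqref{bulk} and contributes only through the field of the hole itself, at relative order $r_h^2/L^2$. The quadratic ones are the five-dimensional Love operators \cite{Kol,Hui}. They add to $\lambda_l$ a term of order at most $r_h^{2l+2}/G_5$, which is smaller than \eqref{main} by $(r_h/L)^{2l-2}$.

Since $r_h^2/L^2\sim M/L$, the relative error in \eqref{main} is $\mathcal{O}(M/L)$ up to logarithms. In particular, the boundary condition at the horizon does not affect the leading term. The quadrupolar TLNs are of order $r_h^4L$, which exceeds the geometric estimate $r_h^5$ by the large factor $L/r_h$.

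\subsection{Other compactifications}

Equation \eqref{F} does not depend on the KK spectrum. Suppose that a second brane cuts off the bulk, and normalize the Newton constant by the coupling of the massless graviton. The boundary condition for \eqref{bulkeq} becomes a Neumann condition, and the integral in \eqref{prop} becomes a sum over masses $m_n$. Each mode has a weight $w_n>0$, the squared ratio of its normalized wavefunction on our brane to that of the zero mode. The radion joins the long-range fields. For a hole much smaller than $L$ and the brane separation, in a tidal field varying slowly on the scale $1/m_1$, we obtain
\be
\lambda^{E,B}_l=C^{E,B}_l\,M^2\sum_{n\geq1}\frac{w_n}{m_n^{2l-1}} .
\ee
No subtraction is needed now, and all the TLNs are positive. For a flat circle of radius $R$ we have $w_n=2$ and $m_n=n/R$, so that $\lambda^E_2=\frac{14}{5}\zeta(3)M^2R^3$.

The ratio $\lambda^B_2/\lambda^E_2=13/63$ is thus common to all these models. The sign of $\lambda^E_2$ distinguishes the single brane from those with a mass gap.

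\section{On the Tidal black hole and other brane geometries}
\label{OnTBH}

The Tidal black hole has $-g_{tt}=1/g_{rr}=1-2M/r+q/r^2$. It models a small black hole if $q\simeq-r_h^2$, and the value $2Mq^2/3$ is then positive and of order $M^3L^2$. Our result \eqref{l23} has the opposite sign and is larger by a factor of order $L/M$. In this section we explain why the brane computation cannot be expected to give the TLN.

\subsection{The brane equations leave the TLN arbitrary}

The effective vacuum equations are $G_{\mu\nu}=-E_{\mu\nu}$, with $E_{\mu\nu}$ traceless and conserved \cite{Shiromizu}. If nothing else is known about $E_{\mu\nu}$, they are equivalent to $R=0$. It is well known that this system is not closed, and we now spell out the consequence for the TLNs.

Consider a solution $ds^2=-f\,dt^2+g\,dr^2+r^2d\Omega^2$ in which $f$ and $g$ have expansions in $1/r$ that begin with $1$. This includes all five families of \cite{Tan}. We multiply $f$, $g$ and the angular metric by $1+H_0P_l$, $1+H_2P_l$ and $1+KP_l$ respectively, where $P_l(\cos\theta)$ is a Legendre polynomial. The equation $\delta R=0$ takes the form
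\be
\label{dR}
\left(\frac2r+\frac{f'}{2f}\right)H_2'+\frac{(l^2+l+2)\,g}{r^2}\,H_2=\mathcal{D}(H_0,K).
\ee
Here $\mathcal{D}$ is a linear differential expression whose coefficients differ from their flat-space values at relative order $1/r$. In flat space, \eqref{dR} is solved by the pure multipole $H_0=-H_2=-K=r^{-l-1}$.

Choose $r_1$ outside the horizon or throat, so large that the coefficient of $H_2'$ is positive for $r\geq r_1$. Let $H_0=-K$ be a smooth function that vanishes for $r\leq r_1$ and equals $r^{-l-1}$ for $r\geq2r_1$. We integrate \eqref{dR} outwards from $H_2(r_1)=0$. At large $r$, the function $\eta=H_2+r^{-l-1}$ obeys
\be
\eta'+\left[\frac{l^2+l+2}{2r}+\mathcal{O}(r^{-2})\right]\eta=\mathcal{O}(r^{-l-3}).
\ee
Since $(l^2+l+2)/2\geq l+2$ for $l\geq2$, it follows that $\eta=\mathcal{O}(r^{-l-2}\log r)$.

We have constructed a smooth solution that vanishes near the horizon or throat and is asymptotically a pure multipole. Adding a multiple of it to any tidal perturbation changes the induced moment at will, and changes neither the applied field nor the regularity. Any definite electric TLN obtained on the brane is therefore a property of the ansatz chosen for $\delta E_{\mu\nu}$.

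\subsection{The regularity assumption for the Tidal black hole}

We can also settle the question left open in \cite{Tan} within the ansatz adopted there. With $D=r^2-2Mr+q$, its homogeneous $l=2$ equation is
\be
(DH_0')'=\left[6+\frac{4(M^2-q)}{D}+\frac{2q}{r^2}\right]H_0 .
\ee
Setting $H_0=D\chi$ turns this into $(D^3\chi')'=2qD^2\chi/r^2$. The solution regular at the outer zero $r_+$ of $D$ is unique up to scale, depends analytically on $q$ near $q=0$, and obeys
\be
D^3\chi'=2q\int_{r_+}^r\frac{D^2(s)\,\chi(s)}{s^2}\,ds .
\ee
We normalize $\chi(\infty)=1$ and expand in $q$. Replacing $r_+$ by $2M$ changes the integral only at order $q^3$. We find $\chi=1-q/(3r^2)+q^2\chi_2+\mathcal{O}(q^3)$, where
\be
\chi_2'=\frac{1}{r^3(r-2M)^3}\left[\frac{4r}{3}-\frac{16M^2}{3r}-\frac{16M}{3}\log\frac{r}{2M}\right].
\ee
The bracket has a triple zero at $r=2M$, as regularity requires. Integrating from infinity gives, through order $q^2$,
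\be
\label{Hreg}
H_0=r^2-2Mr+\frac{2q}{3}+\frac{2Mq}{3r}-\frac{2q^2}{3r^2}
+\frac{Mq^2}{r^3}\left[\frac{16}{15}\log\frac{r}{2M}-\frac{18}{25}\right]+\ldots
\ee

The series assumed to be regular in \cite{Tan} agrees with \eqref{Hreg} in the first five terms. It also has the same logarithm, which is fixed by the expansion at infinity alone \cite{Garcia}. Its bracket, however, is $\frac{16}{15}\log(r/M)$. The two solutions thus differ by the decaying solution $r^{-3}+\ldots$, with coefficient
\be
Mq^2\left(\frac{18}{25}+\frac{16}{15}\log2\right)+\mathcal{O}(q^3).
\ee
The decaying solution is singular at $r_+$, because the regular one grows like $r^2$. Hence the assumption fails for all sufficiently small $q\neq0$.

The failure occurs at the same order as the claimed TLN. In \cite{Tan}, $\lambda$ is one third of the $1/r^3$ coefficient of $fH_0$, after removing the term in $\log(r/M)$. Applied to \eqref{Hreg}, this prescription gives $\left(\frac{32}{75}-\frac{16}{45}\log2\right)Mq^2+\mathcal{O}(q^3)$ in place of $\frac23Mq^2$. By the preceding subsection, the corrected value still reflects the ansatz.

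\section{Concluding remarks}
\label{Concl}

We have obtained all the static TLNs of a small Randall-Sundrum black hole at leading order, from the bulk equations. They are non-zero, which confirms in this regime the qualitative conclusion of \cite{Bose,Tan}. The response is that of the KK field at distances of order $L$ from the hole. It is proportional to $M^2$, and by the argument of Section~\ref{Errors} it is the same for any sufficiently small and compact body on the brane.

Our result has two limitations. Laboratory tests of Newton's law require $L$ to be below about a tenth of a millimetre, so \eqref{main} concerns primordial black holes and not the sources seen by present detectors. For $r_h\gg L$ the brane metric differs from Schwarzschild at relative order $L^2/M^2$ \cite{Figueras}, which suggests $\lambda_2\sim L^2M^3$ up to logarithms. We have not computed this coefficient. Also, we have not assigned physical TLNs to the five families of \cite{Tan}. Section~\ref{OnTBH} shows that this would require their bulk completions.

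A natural next step is the term of order $M^3L^2$ in the quadrupolar TLNs. It is even in $L$, so it can mix with the long-range fields and may run logarithmically. It would also be interesting to perturb the numerical solutions of \cite{Figueras}. Equation \eqref{l23} supplies the limit that such a computation should reproduce for small horizons.

\appendix

\section{On the sign of the constants $\mu_l$}
\label{AppA}

We prove \eqref{sign}. Let $\Phi(x)=-\log\left(xK_1(x)\right)$. Then $\Phi(0)=0$ and $\Phi'=K_0/K_1$, so $\Phi>0$ for $x>0$. Integrating \eqref{spectral} gives $\Phi(x)=\int_0^\infty\varrho(t)\log(1+x^2/t^2)\,dt$. Hence, for $1<s<2$,
\be
\int_0^\infty\Phi(x)\,x^{-s-1}dx=\frac{\pi}{s\sin(\pi s/2)}\int_0^\infty\varrho(t)\,t^{-s}dt .
\ee
Continuing both sides to $s=2l-1$, we obtain
\be
\label{T}
\mu_l=(-1)^{l-1}\,\frac{2l-1}{\pi}\,T_l,\qquad T_l=\FP\int_0^\infty\Phi(x)\,x^{-2l}dx .
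\ee
It remains to show that $T_l>0$.

Put $\alpha=e^{1-2\gamma_E}=0.856\ldots$, where $\gamma_E$ is Euler's constant, and $x_0=2\sqrt\alpha$. For $x\leq x_0$ write $x=x_0e^{-\tau/2}$ with $\tau\geq0$. The series for $K_1$ becomes
\be
1-xK_1(x)=\sum_{k\geq1}b_k(\tau)\,e^{-k\tau},\qquad
b_k=\frac{\alpha^k\left(\tau+\mathsf{H}_{k-1}+\mathsf{H}_k-1\right)}{(k-1)!\,k!},
\ee
where $\mathsf{H}_k=1+\frac12+\ldots+\frac1k$ and $\mathsf{H}_0=0$. Each $b_k$ has non-negative coefficients, and the sum is less than one. Expanding the logarithm therefore gives a convergent series
\be
\Phi=\sum_{k\geq1}\Phi_k(\tau)\,e^{-k\tau},\qquad \Phi_k=\sum_{j=0}^k\Phi_{kj}\,\tau^j,\qquad\Phi_{kj}\geq0 .
\ee
The first polynomials are $\Phi_1=\alpha\tau$ and $\Phi_2=\alpha^2(\frac12\tau^2+\frac12\tau+\frac34)$. In general, the standard recursion for the logarithm of a power series gives $k\Phi_k=kb_k+\sum_{i<k}i\,\Phi_i\,b_{k-i}$. We keep only the term with $b_1=\alpha\tau$ and iterate, which yields
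\be
\label{dom}
l\,\Phi_l\geq(l-n)\,(\alpha\tau)^n\,\Phi_{l-n}\qquad(1\leq n<l),
\ee
coefficient by coefficient in $\tau$.

Splitting the integral \eqref{T} at $x_0$ and integrating term by term, we have
\be
\label{Tsum}
T_l=\int_{x_0}^\infty\Phi\,x^{-2l}dx+\frac12x_0^{1-2l}\sum_{k\geq1}t_k,\qquad
t_k=\sum_j\frac{j!\,\Phi_{kj}}{(k-l+\frac12)^{j+1}} .
\ee
The integral is positive. So is $t_k$ for $k\geq l$, and so is $t_1=\alpha/(l-\frac32)^2$. Only the terms $t_{l-n}$ with $1\leq n\leq l-2$ can be negative.

Let $A_k=\sum_j2^{j+1}j!\,\Phi_{kj}$, so that $t_l=A_l$ and $|t_{l-n}|\leq A_{l-n}/(2n-1)$. Replacing $\tau^j$ by $\tau^{j+n}$ multiplies the weight $2^{j+1}j!$ by at least $2^nn!$. Thus \eqref{dom} implies $lA_l\geq(l-n)(2\alpha)^nn!\,A_{l-n}$. Since $2\alpha>5/3$,
\be
\frac{1}{t_l}\sum_{n=1}^{l-2}|t_{l-n}|\leq\sum_{n=1}^{l-2}\frac{l}{l-n}\,\frac{(3/5)^n}{(2n-1)\,n!} .
\ee
The right-hand side is $0$ for $l=2$ and $9/10$ for $l=3$. For $l\geq4$ its first term is at most $4/5$. In the other terms we use $l/(l-n)\leq(n+2)/2$, and the sum is at most
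\be
\frac45+\frac{3}{25}+\frac{1}{12}\sum_{n\geq3}\left(\frac35\right)^n=\frac{193}{200}<1 .
\ee
In every case $t_l$ outweighs the negative terms, so $T_l>0$. This proves \eqref{sign}.

For $l=2$ every term of \eqref{Tsum} is positive. Keeping only $t_1=4\alpha$ and $t_2=\frac{23}{2}\alpha^2$ gives
\be
-\mu_2>\frac{3}{16\pi}\left(\frac{4}{\sqrt\alpha}+\frac{23}{2}\sqrt\alpha\right)>0.89 .
\ee

\section{A check of the quadrupolar coefficients}
\label{AppB}

In Euclidean signature, $F(m)$ is obtained by integrating the heat kernel along the worldline. Write $\Delta=-\Box-\mathcal{R}$, with $(\mathcal{R}\Psi)_{ab}=2R_{acbd}\Psi^{cd}$, and let $\Omega_{ab}=[\nabla_a,\nabla_b]$. For two points at geodesic distance $\tau$ in the direction $0$, the kernel in a parallel frame is $(4\pi s)^{-2}e^{-\tau^2/4s}(1+\Xi)$. On a Ricci-flat space, the terms of $\Xi$ that are quadratic in the undifferentiated curvature are \cite{Avramidi}
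\begin{align}
\Xi={}&\frac{\tau^4}{360}R_{a0b0}R_{a0b0}
+s\tau^2\left(\frac{1}{180}R_{abc0}R_{abc0}+\frac{1}{12}\Omega_{0a}\Omega_{0a}\right)\nonumber\\
&+s^2\left(\frac{1}{180}R_{abcd}R_{abcd}+\frac{1}{12}\Omega_{ab}\Omega_{ab}+\frac12\mathcal{R}^2\right).
\end{align}
Terms linear in $\mathcal{R}$, $\Omega$ or their derivatives have no $\Theta\Theta$ matrix element.

Let $\cE^2=\cE_{ij}\cE^{ij}$ and $\cB^2=\cB_{ij}\cB^{ij}$. Continued back to Lorentzian signature, the invariants are
\be
R_{a0b0}R_{a0b0}=\cE^2,\qquad R_{abcd}R_{abcd}=4R_{abc0}R_{abc0}=8(\cE^2-\cB^2).
\ee
The $\Theta\Theta$ matrix elements of $\Omega_{0a}\Omega_{0a}$, $\Omega_{ab}\Omega_{ab}$ and $\mathcal{R}^2$ are $-2\cE^2$, $-4(\cE^2-\cB^2)$ and $4\cE^2$ respectively. The Gaussian integral over $\tau$ replaces $\tau^2$ by $2s$ and $\tau^4$ by $12s^2$. The remaining integral is $\int_0^\infty ds\,(4\pi s)^{-3/2}s^2e^{-m^2s}=1/(16\pi m^3)$. We obtain
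\be
\delta\phi=\frac{1}{16\pi m^3}\left(\frac{\cE^2}{10}-\frac{\cB^2}{15}\right),\qquad
\delta\psi-\delta\phi=\frac{1}{16\pi m^3}\left(\frac{4\cE^2}{3}+\frac{\cB^2}{3}\right).
\ee
For $l=2$ we have $\cN=1/(16\pi m^3)$, and \eqref{norm} sets $\cE^2$ or $\cB^2$ to $30$. These expressions then agree with \eqref{scalar}, \eqref{tensorE} and \eqref{tensorB}, and they reproduce $C^E_2=7/5$ and $C^B_2=13/45$.

\end{document}
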